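\documentclass[amsfonts,amssymb,amsmath,onecolumn,nofootinbib,prx]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cn}[1]{\|#1\|_{\mathrm{c}}}
\newcommand{\on}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A Prethermal \textit{U}(1) Discrete Time Crystal with Optimal Exponential Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prethermal $U(1)$ discrete time crystal is a driven state whose nearly conserved magnetization changes sign once per period, even at infinite temperature. It has been observed in solid-state NMR, where an optimized longitudinal field raised its lifetime from about 31 to 78 cycles. In this work, we determine how far the lifetime can be extended with collective control. We first show that the optimized kicked protocol guarantees only a polynomial lifetime. We then replace each kick by a chirped pulse of amplitude $\Omega$ and prove that, in a strong static field, period doubling lasts for $\exp(c\,\Omega/J)$ cycles, where $J$ is the interaction strength. The bound is uniform in system size and tolerates a factor of two error in the pulse amplitude. It requires no microscopic symmetry, disorder or energy conservation, and it covers the full three-dimensional dipolar interaction. An explicit example shows that local magnetization can be lost in one cycle while the global signal survives. Finally, we prove that no periodic collective drive of transverse amplitude $\Omega$ can guarantee more than $\exp(K\Omega/J)$ cycles for the same class of Hamiltonians.
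\end{abstract}

\maketitle

\section{Introduction}

Time crystals were conceived as matter that breaks time translation symmetry spontaneously~\cite{wilczek}. After the equilibrium proposal met a no-go theorem~\cite{bruno}, attention moved to periodically driven systems, where the symmetry breaking appears as a robust subharmonic response. Such a discrete time crystal (DTC) has to survive the heating caused by its drive. Many-body localization (MBL) is one source of protection~\cite{khemani,else16}. Prethermalization~\cite{abanin} is another, provided the initial state is cold enough to order~\cite{else17,machado}.

Neither mechanism accounts for the period doubling seen in clean, hot NMR samples~\cite{rovny}. Luitz \textit{et al.}\ attributed it to an approximate $U(1)$ charge that each pulse reverses~\cite{luitz}. They proposed strengthening the conservation law with a field $h$ satisfying $hT=\pi$, and found numerically a window in which the lifetime grows exponentially with the driving frequency. Stasiuk and Cappellaro realized this $U(1)$ DTC in fluorapatite~\cite{stasiuk}. They showed that local magnetization decays much faster than global magnetization, and that the field extends the lifetime from 30.8 to 77.5 cycles.

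Several other routes to long lifetimes have been explored. These include two-frequency driving~\cite{beatrez}, sequences that postpone symmetry breaking to a higher order~\cite{fu}, and dynamical freezing~\cite{das}. An AC field can extend the lifetime exponentially~\cite{moon}, but that field has the doubled period and so breaks the time translation symmetry explicitly. On the rigorous side, Ho and De Roeck proved that a strong field protects an emergent $U(1)$ charge for exponentially long times against local perturbations that are analytic in time~\cite{hoderoeck}. De Roeck and Verreet obtained stretched exponential times for kicked systems~\cite{verreet}. In these theorems the protected charge keeps its sign. They also require summable interactions, which excludes dipoles in three dimensions. For nonsummable couplings, Ref.~\cite{hoprotopopov} bounds heating in linear response after an average over random signs. To our knowledge, an exponential lifetime has not been proved for a $U(1)$ DTC with symmetry breaking perturbations.

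There is a simple reason why this is difficult. The field that protects a charge must return to itself after one period, while the charge must not. The field therefore has to change sign relative to the charge, which seems to close the protecting gap.

In this work, we avoid the obstruction by passing the charge between two gaps. The effective field in the rotating frame protects it during an adiabatic passage, and the static field protects it while the carrier frequency is reset. The pulse itself is the standard hyperbolic secant inversion~\cite{silver,baum}, and adiabatic period doubling has been studied in classical colloids~\cite{ernst}. Our contribution is a proof that the resulting many-body DTC has an exponential lifetime without any microscopic symmetry, together with a matching upper bound for all collective drives. All results are analytical.

\section{Methods}

We consider $N$ driven spin-$1/2$ nuclei, with collective operators $S_a=\frac12\sum_i\sigma_a^{(i)}$ for $a\in\{x,y,z\}$. We also allow up to $3N$ undriven spins $1/2$, such as the phosphorus nuclei of fluorapatite in their own rotating frame. These are not counted in $S_a$.

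We use the infinite temperature norm $\|O\|^2=\tr(O^\dagger O)/\tr 1$. The NMR signal after $n$ periods and its deviation from perfect period doubling are
\begin{equation}
C(n)=\frac{\tr[S_z(nT)S_z]}{\tr S_z^2},\qquad
\Delta(n)=\frac{\|S_z(nT)-(-1)^nS_z\|}{\|S_z\|}.
\end{equation}
They are related by $(-1)^nC(n)=1-\Delta(n)^2/2$. We define the lifetime $n_*$ as the first $n$ for which $(-1)^nC(n)<1/2$.

In the laboratory frame, the Hamiltonian consists of an internal part, a static field and a linearly polarized drive,
\begin{equation}\label{eq.ham}
\mathcal H(t)=H(t)+\omega_0S_z+2f(t)\cos\phi(t)\,\big(g\Omega S_x+V\big).
\end{equation}
For $0\le t<T$ the envelope and carrier frequency are
\begin{equation}\label{eq.pulse}
f(t)=\sech\frac{t-T/2}{\tau},\qquad
\dot\phi(t)=\omega(t)=\omega_0+\Omega\tanh\frac{t-T/2}{\tau},\qquad \phi(0)=0.
\end{equation}
The same waveform is repeated in every period. The unknown gain $g\in[1/2,2]$ plays the role of the flip angle error in a kicked DTC. The Hermitian operator $V$ describes further drive errors, such as a gain that varies from site to site.

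We need a measure of interaction strength that stays finite for dipoles in three dimensions. Let $\cP_k$ be the span of the Pauli strings acting on at most $k$ spins, and define
\begin{equation}
[A]_k=\max_{O\in\cP_k,\ \|O\|=1}\|[A,O]\|,\qquad
\cn{A}=\sup_{k\ge1}\frac{[A]_k}{k}.
\end{equation}
For comparison, the usual local strength of $A=\sum_Pa_PP$ is $\ell(A)=\max_i\sum_{P\ni i}|a_P|$, where the sum runs over the strings acting on spin $i$.

\begin{lemma}\label{lem.norm}
(a) If $A\in\cP_r$, then $[A]_k\le2\ell(A)\sqrt{k(k+r-1)}$, so $\cn A\le2\sqrt r\,\ell(A)$.

(b) For any complex matrix $M$ and axes $a,b$, we have $\cn{\sum_{i\ne j}M_{ij}\sigma_a^{(i)}\sigma_b^{(j)}}\le16\on M$.

(c) For points of $\mathbb R^3$ at mutual distances at least $r_0$, the matrix with $3\times3$ blocks $(1-3\hat r_{ij}\hat r_{ij}^{\mathsf T})/r_{ij}^3$ for $i\ne j$, and zero diagonal blocks, has operator norm at most $16/r_0^3$.
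\end{lemma}

The proof is in Appendix~\ref{app.norm}. By (b) and (c), the full dipolar Hamiltonian and its secular part have bounded $\cn{\cdot}$ for samples of any size and shape.

Fix $r\ge2$. We call $H$ and $V$ \textit{admissible} if they lie in $\cP_r$, if $H(t)$ extends holomorphically to the strip $|\operatorname{Im}t|\le1/J$, and if
\begin{equation}\label{eq.adm}
\cn{H(t)}\le J\ \text{ on that strip},\qquad \cn V\le J.
\end{equation}
Analyticity in time is the type of smoothness assumed in Ref.~\cite{hoderoeck}, and it is automatic for a static $H$. We assume no symmetry of $H$. When $H$ is static or $T$-periodic, Eq.~\eqref{eq.ham} has period exactly $T$. Below, $K$ and $c$ denote positive constants that depend only on $r$ and may change from line to line.

\section{Results}

We begin with the best kicked protocol, which sets the benchmark. We then give the exponential lifetime of the chirped protocol and show that it does not rely on localization. Finally, we show that its scaling cannot be improved.

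\subsection{Kicking at the Optimal Field}

The optimal protocol of Refs.~\cite{luitz,stasiuk} has the Floquet unitary
\begin{equation}\label{eq.kick}
U=e^{\ii(\pi-\delta)S_y}e^{-\ii\pi S_z}e^{-\ii TH_z},\qquad
H_e=\frac14\sum_{i<j}J_{ij}\big(3S_e^{(i)}S_e^{(j)}-\mathbf S^{(i)}\!\cdot\mathbf S^{(j)}\big).
\end{equation}
Here $S_e^{(i)}$ is the spin component along $e$, and $\delta\in(0,\pi/2)$ is the flip angle error. We use the normalization of Ref.~\cite{stasiuk} and write $\bar J^2=N^{-1}\sum_{i<j}J_{ij}^2$.

\begin{proposition}\label{prop.kick}
For all couplings, the drive \eqref{eq.kick} satisfies
\begin{equation}\label{eq.kicklow}
\Delta(n)\le\delta+\frac{\varsigma\delta}{2}+\frac{n\varsigma\delta}{4}\big(\delta+T[H_z]_2\big),\qquad \varsigma=\frac{3\bar JT}{4\sqrt2}.
\end{equation}
For a sample of isolated pairs with $J_{ij}T=\gamma\in(0,1]$,
\begin{equation}\label{eq.kickup}
n_*\le2+\frac{8\pi}{3\gamma(1-\cos\delta)}.
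\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app.kick}. For couplings of order $\gamma/T$ with $\gamma\le\delta\ll1$, the two bounds agree up to a constant, and the worst-case lifetime is of order $1/(\gamma\delta^2)$ cycles. In physical time this is independent of the driving frequency. The reason is that two periods average $H_z$ with a copy tilted by $\delta$, and the average has no rotation axis. The upper bound excludes a general exponential guarantee, although it does not fix the lifetime of the chain.

The lower bound does apply to the chain, $J_{ij}T=\gamma/|i-j|^3$. At the best operating point of Ref.~\cite{stasiuk}, $\gamma=\pi/40$ and $\delta=\pi/18$. Then $\varsigma\le0.0421$, and Lemma~\ref{lem.norm}(a) gives $T[H_z]_2\le\sqrt6\,\zeta(3)\gamma\le0.232$. Hence $\Delta(n)\le0.179+0.00075\,n$, so that $n_*>1000$. The measured 77.5 cycles must therefore be set by effects outside the ideal model \eqref{eq.kick}.

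\subsection{Reversing an Emergent \textit{U}(1) Charge}

Our main result concerns the chirped drive. Its four separations of scale are summarized by
\begin{equation}
\Lambda=\min\Big\{\frac\Omega J,\ \Omega\tau,\ \frac T\tau,\ \frac{\omega_0}\Omega\Big\}.
\end{equation}

\begin{theorem}\label{thm.main}
There are $K,c,\Lambda_0>0$, depending only on $r$, with the following property. If $\Lambda\ge\Lambda_0$, then for every $N$, all admissible $H$ and $V$, every $g\in[1/2,2]$ and every $n$,
\begin{equation}\label{eq.main}
\Delta(n)\le K\Big(\frac J{\omega_0}+n\,\Omega T\,e^{-c\Lambda}\Big).
\end{equation}
If Eq.~\eqref{eq.adm} holds with $\ell$ in place of $\cn{\cdot}$, then Eq.~\eqref{eq.main} also holds with $\Delta(n)$ measured in operator norm. In that case the magnetization per spin is period doubled for every initial state.
\end{theorem}

In particular, choose
\begin{equation}\label{eq.choice}
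\tau=1/J,\qquad T=\Omega/J^2,\qquad \omega_0\ge\Omega^2/J.
\end{equation}
Then $\Lambda=\Omega/J$ and $\Omega T=\Lambda^2$. For large $\Omega/J$ we obtain
\begin{equation}\label{eq.life}
n_*\ge\exp(c\,\Omega/J).
\end{equation}
This drive is slow compared with $J$, so no high-frequency effective Hamiltonian is involved. The gain error does not need to shrink as the lifetime grows.

The proof, in Appendices~\ref{app.charge} and~\ref{app.main}, has two parts. First, we construct a dressed charge that follows the effective field through one pulse with exponentially small leakage. Second, we compare it with the dressed magnetization $Q^0$ of the undriven system $H+\omega_0S_z$. Up to the exponentially small tails of the pulse, the charge equals $Q^0$ at the start of a period and $-Q^0$ at the end. This matching holds at every order of the expansion. The dressing is therefore paid for only once, through the term $J/\omega_0$, and does not accumulate.

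The theorem also contains the rotating frame model of Ref.~\cite{stasiuk}. Suppose that $[H,S_z]=0$ and $V=0$, and let $\omega_0\to\infty$ through multiples of $2\pi/T$ at fixed $N$. The counter-rotating field drops out of each term of the Dyson series by the Riemann--Lebesgue lemma. Equation~\eqref{eq.main} becomes $\Delta(n)\le Kn\Omega Te^{-c\Lambda}$, so even the initial decay is exponentially small.

\subsection{Local and Global Correlations}

A $U(1)$ DTC differs from an MBL DTC in that individual spins need not remember their initial state~\cite{luitz,stasiuk}. The following example shows that the protection in Theorem~\ref{thm.main} is compatible with a complete loss of local memory.

\begin{proposition}
Take the parameters \eqref{eq.choice} with $\Omega/J$ large, and let $V=0$. On a ring with $N$ even, there is an admissible $T$-periodic nearest neighbor $H(t)$ such that
\begin{equation}
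\big|\langle\sigma_z^{(i)}(nT)\sigma_z^{(i)}\rangle_{\beta=0}\big|\le Kn\,e^{-c\Omega/J}\qquad\text{for all $i$ and }1\le n<N/2.
\end{equation}
\end{proposition}

\begin{proof}
Let $H_{\rm e}$ and $H_{\rm o}$ be the sums of $\mathbf S^{(i)}\!\cdot\mathbf S^{(i+1)}$ over even and odd $i$. Set
\[
H(t)=\lambda(t)H_{\rm e}+\lambda(t-T/2)H_{\rm o},\qquad
\lambda(t)=\frac1{\tau_1}\sum_{l\in\mathbb Z}\sech\frac{t-T/4-lT}{\tau_1}.
\]
This is admissible when $J\tau_1$ is a large enough constant and $T\ge\tau_1$. Since $H$ commutes with collective fields, the drive contributes only a global rotation, which moves no operator to another site.

The area of $\lambda$ over one period is $\pi$, and all but $Ke^{-T/4\tau_1}$ of it lies in $[0,T/2]$. Move the remainder into that interval. The modified evolution is exactly two layers of swap gates per period. It moves a single-spin operator by two sites per cycle, always in the same direction, and keeps it in $\cP_2$ at intermediate times. Its local autocorrelation vanishes for $1\le n<N/2$. By Duhamel's formula and Lemma~\ref{lem.norm}(a), the modification changes the evolved operator by at most $Kne^{-T/4\tau_1}$. Finally, $T/\tau_1$ is a constant multiple of $\Omega/J$.
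\end{proof}

In this example the global signal stays near $(-1)^n$ and is carried by correlations between spins a distance $2n$ apart. The example is engineered. For the dipolar chain, local decay has been observed~\cite{stasiuk}, but we do not prove it.

\subsection{Limits on Further Enhancement}

One might hope to exceed Eq.~\eqref{eq.life} with composite pulses, a longer period or a stronger longitudinal field. None of these changes the scaling.

\begin{theorem}\label{thm.opt}
Let $\Omega\ge J$, and let $\mathbf b(t)$ be locally integrable and periodic, with any period $T$. Suppose that $b_x^2+b_y^2\le\Omega^2$, with no restriction on $b_z$. Then there is an admissible $T$-periodic $H(t)=w(t)S_z$ for which $H(t)+\mathbf b(t)\cdot\mathbf S$ has lifetime
\begin{equation}
n_*\le\exp(K\Omega/J),
\end{equation}
where $K$ is an absolute constant.
\end{theorem}

The proof is in Appendix~\ref{app.opt}. The perturbation has period $T$, so it respects the symmetry that the crystal breaks. Since the drive \eqref{eq.ham} has transverse amplitude at most $4\Omega$, the two theorems give
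\begin{equation}
\sup_{\text{drives}}\ \inf_{\text{admissible periodic }H}\ n_*=\exp\big[\Theta(\Omega/J)\big]\qquad(\Omega/J\to\infty).
\end{equation}
This is a statement about the lifetime that can be guaranteed over the whole class. A particular Hamiltonian may do better.

The same proof explains the need for smoothness. Against any collective drive, two sufficiently sharp longitudinal pulses per period, of area $O(\lambda)$, can limit the lifetime of noninteracting spins to $O(\lambda^{-2})$ cycles.

\section{Conclusion}

We have shown that a strictly periodic collective drive supports a prethermal $U(1)$ DTC with a lifetime exponential in $\Omega/J$, and that this scaling is optimal. The conserved charge is fully emergent, and the result holds for three-dimensional dipolar solids of any size. As in the kicked protocol at $hT=\pi$, free spins also show period doubling. The difference lies in the response to interactions, which can melt the kicked crystal in polynomial time but need exponential time to melt the chirped one.

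The required ordering of scales is natural in NMR. The apparatus of Ref.~\cite{stasiuk} has a Rabi frequency about 47 times its nearest neighbor coupling, and $\omega_0/\Omega\approx10^3$. Our constants are not optimized, however, and Theorem~\ref{thm.main} gives no useful numerical guarantee at those values. Spin-lattice relaxation and fast noise also lie outside the model. A measurement of the lifetime as a function of $\Omega$ would show how early the exponential regime begins. On the theoretical side, our construction gives a lifetime $\exp(c\sqrt{\omega_0/J})$ when the static field is the limiting resource, and we do not know whether that dependence is optimal.

\appendix

\section{Bounds on the Interaction Strength}\label{app.norm}

Infinite temperature norms have been used before to control long-range interactions, for example in Refs.~\cite{hoprotopopov,yin}. We derive the estimates that we need.

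\begin{proof}[Proof of Lemma~\ref{lem.norm}]
(a) Write $\ad_A:\cP_k\to\cP_{k+r-1}$ in the Pauli basis. A string $P$ contributes $2|a_P|$ to a row or column only if it overlaps the string labeling that row or column. The absolute column sums are thus at most $2k\ell(A)$, and the row sums are at most $2(k+r-1)\ell(A)$. The Schur test gives the claim.

(b) First take $A=\sum_{i<j}M_{ij}z_iz_j$, with $M$ symmetric and $z_i=\sigma_z^{(i)}$. Any $O\in\cP_k$ is an orthogonal sum $\sum_Yx_Yp_Y(z)$, where $x_Y=\prod_{i\in Y}\sigma_x^{(i)}$ and $p_Y$ has degree at most $q=k-|Y|$ in the variables outside $Y$. We have
\[
[A,x_Yp_Y]=-2x_Y\Big(\sum_{j\notin Y}v_jz_j\Big)p_Y,\qquad v_j=\sum_{i\in Y}M_{ij}z_i .
\]
Fix the signs $z_i$ for $i\in Y$. Then $|v|\le\on M\sqrt{|Y|}$. Multiplication by $\sum_jv_jz_j$ has a part that raises the degree and a part that lowers it. In the raising part, each output monomial receives at most $q+1$ contributions, so Cauchy--Schwarz bounds its norm by $|v|\sqrt{q+1}$. The lowering part is the adjoint of such a map and obeys the same bound. Averaging over the fixed signs and summing over $Y$ gives
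\[
[A]_k\le4\on M\max_{y}\sqrt{y(k+1-y)}\le2(k+1)\on M\le4k\on M .
\]
In general, let $X$ be a uniformly random set of sites. Then
\[
\sum_{i\ne j}M_{ij}\sigma_a^{(i)}\sigma_b^{(j)}=4\,\mathbb E_X\sum_{i\in X,\,j\notin X}M_{ij}\sigma_a^{(i)}\sigma_b^{(j)}.
\]
Single-site rotations bring each sum on the right to the previous form, with a symmetric matrix of norm at most $\on M$. These rotations preserve $\cn{\cdot}$, which proves (b).

(c) We use the smearing argument of Ref.~\cite{griffiths}. Call the matrix $\mathsf D$, and spread a classical moment $\mathbf m_i$ uniformly over the ball of radius $R=r_0/2$ around each point. Disjoint balls interact as point dipoles, so the magnetostatic energy is $\frac12\mathbf m\cdot\mathsf D\mathbf m+|\mathbf m|^2/2R^3$. This energy is also $2\pi$ times the squared $L^2$ norm of the longitudinal part of the magnetization density. It therefore lies between $0$ and $3|\mathbf m|^2/2R^3$. Hence $-R^{-3}\le\mathsf D\le2R^{-3}$.
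\end{proof}

The construction of the dressed charge uses three properties of the norm:
\begin{enumerate}
\item[(i)] It is invariant under conjugation by single-site unitaries.
\item[(ii)] $\cn{S_a}\le1$.
\item[(iii)] $\|A\|\le6[A]_1\|S_z\|$ for traceless $A$.
\end{enumerate}
Property (i) is immediate. Property (ii) holds because $\ad_{S_a}$ is Hermitian on $\cP_k$ with eigenvalues in $[-k,k]$. Property (iii) is a form of the quantum Poincar\'e inequality~\cite{montanaro}. Indeed, a string on $k$ sites anticommutes with $2k$ single-site Pauli operators, so $\sum_{i,a}\|[A,\sigma_a^{(i)}]\|^2\ge8\|A\|^2$. The sum has at most $12N$ terms, and $\|S_z\|^2=N/4$.

By (i), projecting onto an eigenspace of $\ad_{S_a}$ does not increase $[A]_k$, since the projection is a phase-weighted average of rotations. Consequently, a collective rotation through a complex angle $\alpha$ with $|\operatorname{Im}\alpha|\le1$ increases $\cn{\cdot}$ on $\cP_r$ by at most a factor $(2r+1)e^r$.

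For the last part of Theorem~\ref{thm.main} we use a second norm. Write $O=\sum_XO_X$, where $O_X$ collects the strings with support exactly $X$, and set $\|O\|_*=\sum_X\on{O_X}$. Then $\on O\le\|O\|_*$ and $\|S_z\|_*=\on{S_z}=N/2$. Define $[A]_k$ and $\cn A$ using this norm. Properties (i) and (ii) hold for each $X$ separately. For $i\in X$ we have $A_X=\frac14\sum_a\sigma_a^{(i)}[\sigma_a^{(i)},A_X]$, and each commutator is either zero or has support exactly $X$. Thus $\|A\|_*\le\frac14\sum_{i,a}\|[A,\sigma_a^{(i)}]\|_*\le3N[A]_1$, which is (iii).

Finally, let $P$ be a string on at most $r$ sites. To split $[P,O_X]$ by support, apply at each site of $P$ either the normalized partial trace or its complement. These maps have norms at most 1 and 2, so $\|[P,O_X]\|_*\le2\cdot3^r\on{O_X}$. In the second norm, therefore,
\begin{equation}\label{eq.star}
\cn A\le2\cdot3^r\ell(A)\qquad(A\in\cP_r).
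\end{equation}

\section{Lifetime of the Kicked Protocol}\label{app.kick}

Here we prove Proposition~\ref{prop.kick}. The product $P=e^{\ii(\pi-\delta)S_y}e^{-\ii\pi S_z}$ is a $\pi$ rotation about an axis in the $xz$ plane. It exchanges $z$ with $-z'$, where $z'$ lies in that plane at angle $\delta$ from $z$. Thus $U^2=e^{-\ii TH_{z'}}e^{-\ii TH_z}$ up to a phase, and $P$ reverses the bisector component $S_m=(S_z+S_{z'})/[2\cos(\delta/2)]$.

For a vector $e$ in the $xz$ plane, set
\[
Y(e)=\frac34\sum_{i<j}J_{ij}\big(S_y^{(i)}S_e^{(j)}+S_e^{(i)}S_y^{(j)}\big),\qquad T\|Y(e)\|=\varsigma\,|e|\,\|S_z\|.
\]
Up to a common sign, $[H_z,S_{z'}]=\ii\sin\delta\,Y(z)$ and $[H_{z'},S_z]=-\ii\sin\delta\,Y(z')$. Let $M=S_z+S_{z'}$. Taylor's formula with a second order remainder gives
\begin{align*}
\|U^2MU^{-2}-M\|&=\|e^{-\ii TH_z}Me^{\ii TH_z}-e^{\ii TH_{z'}}Me^{-\ii TH_{z'}}\|\\
&\le T\sin\delta\,\|Y(z-z')\|+T^2[H_z]_2\sin\delta\,\|Y(z)\|.
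\end{align*}
Since $|z-z'|\le\delta$, two cycles change $S_m$ by at most $\frac12\varsigma\delta(\delta+T[H_z]_2)\|S_z\|$. A single remaining cycle reverses $S_m$ with error at most $T\|[H_z,S_m]\|\le\frac12\varsigma\delta\|S_z\|$. Replacing $S_m$ by $S_z$ at both ends costs at most $\delta\|S_z\|$. This proves Eq.~\eqref{eq.kicklow}.

For a pair, $S_z$ vanishes on the singlet. In the Cartesian basis of the triplet, $S_z=\ii(|y\rangle\langle x|-|x\rangle\langle y|)$ and $TH_e=-\kappa|e\rangle\langle e|+\text{const}$, with $\kappa=3\gamma/8$. Up to a phase, $U^2$ equals $B=e^{\ii\kappa|z'\rangle\langle z'|}e^{\ii\kappa|z\rangle\langle z|}$. This fixes $|y\rangle$, so $C(2l)=\operatorname{Re}\langle x|B^l|x\rangle$.

Introduce Pauli matrices $\boldsymbol\Sigma$ on the span of $|z\rangle$ and $|x\rangle$, with $\Sigma_3|z\rangle=|z\rangle$. Multiplying the two factors gives $B=e^{\ii\kappa}e^{\ii\chi\,\mathbf a\cdot\boldsymbol\Sigma}$, where $|\mathbf a|=1$ and
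\[
\sin\frac\chi2=\sin\frac\kappa2\,\cos\delta,\qquad a_3\sin\chi=\sin\kappa\,\cos^2\delta>0.
\]
It follows that
\[
C(2l)=\frac{1+a_3}2\cos l(\kappa-\chi)+\frac{1-a_3}2\cos l(\kappa+\chi).
\]
Convexity of the arcsine gives $\kappa-\chi\ge\kappa(1-\cos\delta)$. Also $\kappa-\chi\le3/8$. At the first $l$ with $l(\kappa-\chi)\ge\pi/2$, the first cosine is therefore nonpositive, and $C(2l)<1/2$. This proves Eq.~\eqref{eq.kickup}.

\section{Construction of the Dressed Charge}\label{app.charge}

We use a Schrieffer--Wolff expansion truncated at a high order, in the spirit of Refs.~\cite{nenciu,abanin,bachmann,hoderoeck}. Here it must accommodate two time-dependent frequencies, and it may use only the weak bound $\cn{\cdot}$.

Let $E(t)$ and $\omega(t)$ be scalars, and let $W(t,\phi)\in\cP_r$ be a trigonometric polynomial in $\phi$ of degree at most $4r$. We treat $\phi$ as an independent variable and define
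\[
L_0X=E[S_z,X]-\ii\omega\,\partial_\phi X,\qquad L_1X=[W,X]-\ii\partial_tX.
\]
Decompose $X=\sum_{m,p}X_{mp}(t)e^{\ii p\phi}$ with $[S_z,X_{mp}]=mX_{mp}$. Then $L_0$ multiplies the $(m,p)$ component by $mE+p\omega$. Let $\Pi$ remove the $(0,0)$ component.

With a formal parameter $\varepsilon$, put $\mathcal K=ES_z-\ii\omega\partial_\phi+\varepsilon(W-\ii\partial_t)$, so that $[\mathcal K,X]=(L_0+\varepsilon L_1)X$. For $A=\sum_{j\ge1}\varepsilon^jA_j(t,\phi)$ and $\Phi(x)=(e^x-1)/x$, we have
\[
e^A\mathcal Ke^{-A}=ES_z-\ii\omega\partial_\phi-\ii\varepsilon\partial_t+Z,\qquad
Z=\varepsilon W-\Phi(\ad_A)(L_0A+\varepsilon L_1A).
\]
We require $\Pi A=A$ and $\Pi Z=0$ through order $\nu$, that is,
\begin{equation}\label{eq.rec}
L_0A=\Pi\big[\varepsilon W-(\Phi(\ad_A)-1)L_0A-\varepsilon\,\Phi(\ad_A)L_1A\big].
\end{equation}
At order $j$ the right side involves only $A_1,\dots,A_{j-1}$. It determines $A_j$ uniquely if the denominators do not vanish. Because $[\cP_k,\cP_l]\subset\cP_{k+l-1}$, every term of order $j$ lies in $\cP_{k_j}$, where $k_j=1+(r-1)j$.

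Through order $\nu$, the operator $e^A\mathcal Ke^{-A}$ commutes with $S_z$. Hence the coefficients of
\begin{equation}\label{eq.Q}
\sum_{j\ge0}\varepsilon^jQ_j=e^{-A}S_ze^A=S_z+\Phi(-\ad_A)[S_z,A]
\end{equation}
obey $L_0Q_j+L_1Q_{j-1}=0$ for $1\le j\le\nu$. The truncated charge $Q=\sum_{j<\nu}Q_j$ then satisfies the exact identity
\begin{equation}\label{eq.rem}
(L_0+L_1)Q=L_1Q_{\nu-1}.
\end{equation}

\begin{lemma}\label{lem.charge}
Let $E$, $\omega$ and $W$ be holomorphic on the disc $|s-t|\le\rho$. Set $\mu=1/\rho+\sup\cn{W(s,\phi)}$, with the supremum over this disc and real $\phi$. Let $\nu\ge2$, and suppose that on the disc
\begin{equation}\label{eq.gap}
|mE+p\omega|\ge\Gamma\max(1,|m|)\qquad\text{for }(m,p)\ne(0,0),\ |m|\le r\nu.
\end{equation}
Then at time $t$, for real $\phi$ and $1\le j\le\nu$,
\begin{equation}
\|Q_j\|\le2\Big(\frac{K_0j\mu}\Gamma\Big)^j\|S_z\|,\qquad
\|(L_0+L_1)Q\|\le\Gamma\Big(\frac{K_0\nu\mu}\Gamma\Big)^\nu\|S_z\|,
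\end{equation}
where $K_0=10r(2r+1)(8r+1)$. If $W$ is independent of $\phi$, Eq.~\eqref{eq.gap} is needed only for $p=0$.
\end{lemma}

\begin{proof}
For a term $X$ of order $j\in\{1,\dots,\nu\}$, define
\[
\|X\|_{(j)}=\sum_{m,p}\ \sup_{|s-t|\le\rho(1-j/\nu)}[X_{mp}(s)]_{k_{\nu-j}}.
\]
Higher order terms are thus tested on smaller operators and on smaller discs. Let $X$ and $X'$ have orders $j$ and $l$, with $j+l\le\nu$. If $O\in\cP_{k_{\nu-j-l}}$, then $[X',O]\in\cP_{k_{\nu-j}}$ and $[X,O]\in\cP_{k_{\nu-l}}$. The Jacobi identity and Cauchy's estimate give, respectively,
\[
\|[X,X']\|_{(j+l)}\le2\|X\|_{(j)}\|X'\|_{(l)},\qquad
\|\partial_tX\|_{(j+1)}\le\frac\nu\rho\|X\|_{(j)}.
\]
Therefore $\|L_1X\|_{(j+1)}\le d\,\|X\|_{(j)}$, with $d=2\|W\|_{(1)}+\nu/\rho$. The operator $W$ has at most $(2r+1)(8r+1)$ components, and $k_{\nu-1}\le r\nu$. It follows that $5d\le K_0\nu\mu$.

Let $a_j=\|L_0A_j\|_{(j)}/\Gamma$. By Eq.~\eqref{eq.gap}, both $\|A_j\|_{(j)}$ and $\|[S_z,A_j]\|_{(j)}$ are at most $a_j$. Set $x=\Gamma/5d$ and $y_l=\sum_{j\le l}a_jx^j$, with $y_0=0$. For $l<\nu$, Eq.~\eqref{eq.rec} implies
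\[
y_{l+1}\le\frac1{10}+\big(\Phi(2y_l)-1\big)y_l+\frac15\Phi(2y_l)\,y_l .
\]
Since $\Phi(1/2)<1.3$, the right side is below $1/4$ whenever $y_l\le1/4$. By induction $y_\nu\le1/4$. Equation~\eqref{eq.Q} now gives
\[
\sum_{j=1}^\nu\|Q_j\|_{(j)}x^j\le\frac14\Phi(1/2)<\frac13 .
\]
In particular, $\|Q_\nu\|_{(\nu)}\le x^{-\nu}/3$ and $\|L_1Q_{\nu-1}\|_{(\nu)}\le\Gamma x^{-\nu}/15$.

Both operators are traceless and $k_0=1$, so property (iii) converts these estimates to bounds on $\|\cdot\|$. With Eq.~\eqref{eq.rem} and $1/x\le K_0\nu\mu/\Gamma$, this proves the second claim and the first claim for $j=\nu$. The coefficient $Q_j$ does not depend on $\nu$. Repeating the estimate with $j$ in place of $\nu$ proves the first claim in general.
\end{proof}

\section{Proof of the Exponential Lifetime}\label{app.main}

We prove Theorem~\ref{thm.main} by following one period, $0\le t\le T$. Later periods are treated identically, because time translates of $H$ are admissible. For complex times we use the analytic expressions \eqref{eq.pulse}, without periodic repetition.

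\textit{Step 1: the moving frame.} Put $x=(s-T/2)/\tau$ and $(u,v)=(-\tanh x,\,g\sech x)$. For real $s$, this point lies in the compact half annulus $1/2\le\sqrt{u^2+v^2}\le2$, $v\ge0$. Define polar coordinates there by
\[
\Omega\,(u,v)=E\,(\cos\alpha,\sin\alpha),\qquad E>0,\quad 0\le\alpha\le\pi.
\]
They extend holomorphically to a fixed complex neighborhood $\mathcal N$ of the half annulus. We choose $\mathcal N$ so small that on it $\Omega/4\le|E|\le3\Omega$, $|u|,|v|\le3$ and $|\operatorname{Im}\alpha|\le1$, and the gradient of $\alpha$ is bounded. Both $\tanh x$ and $\sech x$ have bounded derivatives for $|\operatorname{Im}x|\le1$. There is thus an absolute $c_1\in(0,1]$ such that $(u,v)\in\mathcal N$ whenever
\[
|\operatorname{Im}s|\le\rho=\min(1/J,\,c_1\tau).
\]

In the frame $e^{-\ii\phi S_z}$, the collective fields in Eq.~\eqref{eq.ham} become
\[
\Omega(uS_z+vS_x)+\Omega v\,R,\qquad R=e^{2\ii\phi S_z}S_xe^{-2\ii\phi S_z}.
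\]
We remove the counter-rotating term with $G_1=e^{2\ii\phi S_z}e^{-\ii\beta S_y}e^{-2\ii\phi S_z}$, where $\beta=\Omega v/2\omega$. Indeed,
\[
-\ii\omega\,G_1^{-1}\partial_\phi G_1=2\omega(\cos\beta-1)S_z-2\omega\sin\beta\,R,
\]
which cancels $\Omega vR$ up to a collective field of size $O(\Omega^2/\omega_0)$. Conjugation by $G_1$ changes the collective fields by $O(\Omega|\beta|)=O(\Omega^2/\omega_0)$. Finally, we tilt the effective field onto $z$. The complete change of frame is $G=e^{-\ii\phi S_z}G_1e^{-\ii\alpha S_y}$, and we define $W$ by
\[
G^{-1}\mathcal HG-\ii G^{-1}(\partial_t+\omega\partial_\phi)G=ES_z+W.
\]
The operator $W$ consists of the rotated $H+2f\cos\phi\,V$, the residual fields just described, and collective fields proportional to $\dot\alpha$ and $\dot\beta$. The latter are $O(1/\tau)$. Thus $W$ lies in $\cP_r$ and has degree at most $3r+1\le4r$ in $\phi$. By Appendix~\ref{app.norm},
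\begin{equation}\label{eq.mu}
\mu\le K\Big(J+\frac1\tau+\frac{\Omega^2}{\omega_0}\Big)\le\frac{3K\Omega}\Lambda .
\end{equation}

\textit{Step 2: conservation during the pulse.} Take $\Gamma=\Omega/4$ and $\nu=\lfloor c_2\Lambda\rfloor$. By Eq.~\eqref{eq.mu}, we can choose $c_2\le1/(7r)$ so that $K_0\nu\mu/\Gamma\le1/e$. We take $\Lambda_0$ large enough that $\nu\ge2$. Condition \eqref{eq.gap} holds for $p=0$ because $|E|\ge\Gamma$. For $p\ne0$,
\[
|mE+p\omega|\ge(\Lambda-3-3r\nu)\Omega\ge r\nu\Gamma.
\]
Lemma~\ref{lem.charge} therefore applies at every $t\in[0,T]$.

Let $\tilde Q(t)=GQG^{-1}$, evaluated at $\phi=\phi(t)$, and let $U(t)$ be the propagator. Then
\[
\frac{d}{dt}\big(U^\dagger\tilde QU\big)=\ii\,U^\dagger G\,\big[(L_0+L_1)Q\big]\,G^{-1}U.
\]
Since $G$ is unitary at real times, integration gives
\begin{equation}\label{eq.cons}
\|U(T)^\dagger\tilde Q(T)U(T)-\tilde Q(0)\|\le\Omega Te^{-\nu}\|S_z\|.
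\end{equation}

\textit{Step 3: the undriven charge.} Apply the same construction, with the same $\nu$, to the data $E=\omega_0$ and $W=H(t)$. Call the results $A^0$ and $Q^0$. They are defined at all real times and do not depend on the drive. Here $\Gamma=\omega_0$ and $\mu\le2J$. Since $\omega_0/J\ge\Lambda^2$, we have $2K_0\nu J/\omega_0\le1/e$ for large $\Lambda_0$. Lemma~\ref{lem.charge} gives
\begin{equation}\label{eq.dress}
\|Q^0(t)-S_z\|\le\frac{4K_0J}{\omega_0}\sum_{j\ge1}je^{1-j}\,\|S_z\|\le\frac{KJ}{\omega_0}\|S_z\|.
\end{equation}

\textit{Step 4: matching at the ends of the period.} On the discs of radius $\rho$ about $0$ and $T$, replace $f$ by $\xi f$, where $\xi$ is a complex parameter. On these discs, $|f|$ and $\tau|\dot f|$ are $O(e^{-T/2\tau})$, and $u$ is exponentially close to $1$ or $-1$. Hence $(u,\xi v)$ stays in $\mathcal N$ for $|\xi|\le\xi_0=c_3e^{T/2\tau}$, with an absolute $c_3>0$. The estimates of Step 1 hold uniformly in this range. We choose the constant in Eq.~\eqref{eq.mu} to cover it, and take $\Lambda_0$ large enough that $\xi_0\ge2$.

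The recursion shows that $Q$ is holomorphic in $\xi$, and Lemma~\ref{lem.charge} bounds it by $3\|S_z\|$. The Schwarz lemma gives $\|Q|_{\xi=1}-Q|_{\xi=0}\|\le6\|S_z\|/\xi_0$. Between these two values of $\xi$, the real angles $\alpha$ and $\beta$ at $t=0,T$ change by $O(e^{-T/2\tau})$. Since $Q\in\cP_{r\nu}$, property (ii) yields
\begin{equation}\label{eq.tail}
\|\tilde Q|_{\xi=1}-\tilde Q|_{\xi=0}\|\le K\nu e^{-T/2\tau}\|S_z\|\qquad(t=0,T).
\end{equation}

At $\xi=0$ we can identify $\tilde Q$ exactly. Now $\beta=0$ and $\alpha$ is constant on each disc. Thus $G=e^{-\ii\phi S_z}e^{-\ii\alpha S_y}$ depends only on $\phi$, and $W=G^{-1}HG$. Consider the map $X(t)\mapsto G^{-1}X(t)G$, and suppose that $[S_z,X]=mX$.
\begin{itemize}
\item Near $t=0$, we have $\alpha=0$ and $E=\omega_0-\omega$. The image of $X$ is an $(m,m)$ component, with denominator $mE+m\omega=m\omega_0$.
\item Near $t=T$, we have $\alpha=\pi$ and $E=\omega-\omega_0$. The image is a $(-m,m)$ component, with denominator $-mE+m\omega=m\omega_0$.
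\end{itemize}
The map also preserves commutators and commutes with $\partial_t$. It therefore carries the recursion \eqref{eq.rec} of Step 3 to the present one. Uniqueness gives $A=G^{-1}A^0G$ through order $\nu$.

We have $GS_zG^{-1}=S_z$ near $t=0$ and $GS_zG^{-1}=-S_z$ near $t=T$. Equation~\eqref{eq.Q} then gives
\begin{equation}\label{eq.match}
\tilde Q(0)|_{\xi=0}=Q^0(0),\qquad \tilde Q(T)|_{\xi=0}=-Q^0(T),
\end{equation}
whatever the value of $\phi$ at either end.

\textit{Step 5: many periods.} Equations~\eqref{eq.cons}, \eqref{eq.tail} and \eqref{eq.match}, together with $T/\tau\ge\Lambda$ and $\nu\le\Lambda^2\le\Omega T$, imply
\[
\|U(T)^\dagger Q^0(T)U(T)+Q^0(0)\|\le K\Omega Te^{-c\Lambda}\|S_z\|.
\]
The same bound holds in each period. By unitary invariance the errors add, so after $n$ periods the error is at most $n$ times as large. Using Eq.~\eqref{eq.dress} at the times $0$ and $nT$ proves Eq.~\eqref{eq.main}.

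For the last statement of the theorem, use the norm $\|\cdot\|_*$ and replace $J$ by $2\cdot3^rJ$, as allowed by Eq.~\eqref{eq.star}. All estimates of the charges remain valid, because they use only properties (i)--(iii). Invariance under the many-body propagator was used only in Eq.~\eqref{eq.cons} and in Step 5. At those points use the operator norm, which is unitarily invariant and bounded by $\|\cdot\|_*$. \qed

\section{Upper Bound for Arbitrary Collective Drives}\label{app.opt}

For $H=w(t)S_z$ the spins are independent, so it suffices to prove Theorem~\ref{thm.opt} for one spin. Let $F$ be half the trace of its one-period propagator, which lies in $SU(2)$.

\textit{Step 1: a nonzero trace limits the lifetime.} Write the one-period rotation angle as $\pi+\psi$ with $|\psi|\le\pi$, and let $\mathbf a$ be its axis. Then $|F|=|\sin(\psi/2)|$. For odd $n$,
\[
(-1)^nC(n)=-a_z^2+(1-a_z^2)\cos n\psi .
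\]
The first odd $n$ with $n|\psi|\ge\pi/2$ has $n|\psi|\le3\pi/2$, so this expression is nonpositive. Hence
\begin{equation}\label{eq.F}
n_*\le2+\frac\pi{4|F|}.
\end{equation}
It remains to find an admissible $w$ for which $|F|$ is not too small.

\textit{Step 2: two orthogonal directions.} Let $U_0(t)$ be the propagator for $w=0$, and define the unit vector $\mathbf e(t)$ by $U_0^\dagger\sigma_zU_0=\mathbf e\cdot\boldsymbol\sigma$. Only the transverse field moves it, so $|\dot{\mathbf e}|\le\Omega$. If $n_*=1$ for $w=0$, we are done. Otherwise $\mathbf e(T)\cdot\mathbf e(0)\le-1/2$. There is then a time $t_*\in(0,T)$ with $\mathbf e(t_*)\perp\mathbf e(0)$, and both $t_*$ and $T-t_*$ are at least $1/(2\Omega)$.

\textit{Step 3: the perturbation.} Set $\eta=1/24$, $t_0=\eta/\Omega$ and $M=\lceil\Omega T/(2\eta^2)\rceil\le\Omega T/\eta^2$. The Fej\'er kernel
\[
k(t)=\frac1T\sum_{|l|<M}\Big(1-\frac{|l|}M\Big)e^{2\pi\ii lt/T}=\frac1{MT}\,\frac{\sin^2(\pi Mt/T)}{\sin^2(\pi t/T)}
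\]
is nonnegative and has unit mass per period. Its mass in $t_0<|t|\le T/2$ is at most $T/(2Mt_0)\le\eta$. On the strip $|\operatorname{Im}t|\le1/J$ it obeys $|k|\le(M/T)e^{2\pi M/(JT)}$. Therefore
\[
w(t)=2\lambda_1k(t)+2\lambda_2k(t-t_*)
\]
is admissible for all $\lambda_1,\lambda_2\in[0,\lambda]$, where
\[
\lambda=\frac{\eta^2J}{4\Omega}\exp\Big(-\frac{2\pi\Omega}{\eta^2J}\Big)\le\frac18.
\]

\textit{Step 4: the response of the trace.} The trace does not depend on where the period starts. In the interaction picture on $[-t_0,T-t_0]$,
\[
F(\lambda_1,\lambda_2)=\frac12\tr\Big[U_*\,\mathcal T\exp\Big(-\frac\ii2\int_{-t_0}^{T-t_0}w(t)\,\mathbf e(t)\cdot\boldsymbol\sigma\,dt\Big)\Big],
\]
where $U_*=U_0(-t_0)^\dagger U_0(T-t_0)\in SU(2)$. Each derivative with respect to $\lambda_1$ or $\lambda_2$ inserts a unitary averaged against a probability measure. All partial derivatives of $F$ thus have modulus at most 1 for real arguments.

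Put $q_1=-\ii\,\mathbf e(0)\cdot\boldsymbol\sigma$ and $q_2=-\ii\,\mathbf e(t_*)\cdot\boldsymbol\sigma$. The windows of half width $t_0$ around $0$ and $t_*$ are disjoint and lie in the integration interval. Within each, $\mathbf e$ differs from its central value by at most $\eta$. At the origin, the four numbers $F$, $\partial_1F$, $\partial_2F$ and $\partial_1\partial_2F$ therefore differ from
\[
\tfrac12\tr U_*,\qquad\tfrac12\tr(U_*q_1),\qquad\tfrac12\tr(U_*q_2),\qquad\tfrac12\tr(U_*q_2q_1)
\]
by at most $0$, $3\eta$, $3\eta$ and $6\eta=1/4$, respectively. Because the two directions are orthogonal, $1,q_1,q_2,q_2q_1$ form an orthonormal basis of the quaternions. The squares of the displayed numbers sum to 1, so one of them has modulus at least $1/2$. Hence one of $|F|$, $|\partial_1F|$, $|\partial_2F|$ and $|\partial_1\partial_2F|$ is at least $1/4$ at the origin.

Let $F_{\max}$ be the largest value of $|F|$ at the four corners of $[0,\lambda]^2$. Finite differences and the bound on the derivatives give, at the origin,
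\[
|F|\le F_{\max},\qquad|\partial_iF|\le\frac{2F_{\max}}\lambda+\frac\lambda2,\qquad|\partial_1\partial_2F|\le\frac{4F_{\max}}{\lambda^2}+\lambda .
\]
In every case $F_{\max}\ge\lambda^2/32$. At the corresponding corner, Eq.~\eqref{eq.F} gives $n_*\le2+8\pi/\lambda^2\le\exp(K\Omega/J)$. \qed

\end{document}
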